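# A pointwise wall law and layer separation in the inviscid limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasseur and Yang bounded the limiting squared $L^2$ distance between Leray–Hopf solutions and a regular Euler flow $\bar u$ by $C\|\bar u\|_{L^\infty(\partial\Omega)}^3T|\partial\Omega|$, up to a Grönwall factor. Their constant is unspecified, and their domain is smooth, three-dimensional and subject to a triangulation hypothesis. We prove the bound $\frac1{45}\int_0^T\!\int_{\partial\Omega}|\bar u|^3$, with a smaller Grönwall factor, in every dimension and every Lipschitz domain that is $C^1$ near almost every boundary point. It follows from a pointwise inequality between the limiting wall friction and the limiting dissipation. We deduce a strengthening of Kato's criterion, and show that certain convex integration solutions are not vanishing viscosity limits. Finally, for potential flow around a plate with sharp edges, we prove that layer separation does occur, at the exact order $T^{2/3}$.

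## 1. Introduction

### 1.1 Setting

Let $d\ge2$. Except in Theorem 3, $\Omega$ is a bounded Lipschitz domain in $\mathbb R^d$ or the channel $\mathbb T^{d-1}\times(0,1)$, where $\mathbb T=\mathbb R/\mathbb Z$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the spatial $L^2$ norm and inner product. We put $Q=[0,T]\times\overline\Omega$ and $\Sigma_t=[0,t]\times\partial\Omega$, and let $d\sigma=dS\,dt$ on $\Sigma_T$.

Consider
$$\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu+f^\nu,\qquad \operatorname{div}u^\nu=0,\qquad u^\nu|_{\partial\Omega}=0 .$$
Let $V$ be the $H^1$ closure of the smooth, compactly supported solenoidal fields. A Leray–Hopf solution is a weak solution in $C_w([0,T];L^2)\cap L^2(0,T;V)$ such that, for every $t$,
$$\tfrac12\|u^\nu(t)\|^2+D_\nu(t)\le\tfrac12\|u^\nu(0)\|^2+\int_0^t(f^\nu,u^\nu),\qquad D_\nu(t):=\nu\int_0^t\|\nabla u^\nu\|^2 .$$
Throughout, $\nu\to0$ along a sequence, and $u^\nu$ are Leray–Hopf solutions with $u^\nu(0)$ bounded in $L^2$ and $f^\nu$ bounded in $L^1_tL^2_x$. Hence
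$$\sup_t\|u^\nu(t)\|+D_\nu(T)\le C. \tag{1}$$
When comparing with an Euler solution $\bar u$ with force $\bar f\in L^1_tL^2_x$ and $\bar u\cdot n=0$ on $\partial\Omega$, we assume
$$u^\nu(0)\to\bar u(0)\ \text{ in }L^2,\qquad f^\nu\to\bar f\ \text{ in }L^1_tL^2_x. \tag{2}$$

### 1.2 Previous results

For smooth $\Omega$ and $\bar u$, Kato [9] proved that $u^\nu\to\bar u$ if and only if the dissipation within distance $c\nu$ of the wall tends to zero. See [1, 10] for variants. Whether this always happens is open [3].

The best unconditional bound known to us is due to Vasseur and Yang [16, Theorem 1], following their work on the channel [15]. For $\bar u\in L^\infty_tC^1_x$ and $A=\|\bar u\|_{L^\infty(\Sigma_T)}$, they proved
$$\limsup_{\nu\to0}\|u^\nu(T)-\bar u(T)\|^2\le CA^3T|\partial\Omega|\exp\Big(2\int_0^T\|D\bar u\|_{L^\infty}\Big), \tag{3}$$
and the same bound for $D_\nu(T)$. Here $D\bar u$ is the symmetric gradient and $C$ is an unspecified universal constant. The domain $\Omega\subset\mathbb R^3$ is smooth and is assumed to admit uniform boundary triangulations at all small scales. The method was extended to outflow boundaries in [17], and (3) is the estimate invoked in the recent work [7].

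The proof of (3) rests on a weak-$L^{3/2}$ bound for local averages of the wall vorticity. This controls the work of friction by $\|\bar u\|_{L^{3,1}(\Sigma_T)}$ times the $2/3$ power of the dissipation. A strong $L^{3/2}$ bound is suggested in [15] by a formal argument. Quan and Eyink [13] obtain the limiting friction as a distribution, under additional hypotheses on the sequence.

### 1.3 Results

Call $x\in\partial\Omega$ *regular* if $\partial\Omega$ is $C^1$ near $x$. Set
$$\beta_2=\tfrac3{50},\qquad \beta_d=\tfrac1{10}\quad(d\ge3).$$
Let $\beta(x)=\beta_d$ at regular points. At all other points let $\beta(x)=\big(18(1+L^2)\big)^2$, where $L$ bounds the Lipschitz constants of the local boundary graphs. For $C^1$ domains and for Lipschitz polyhedra, $\beta=\beta_d$ almost everywhere.

**Theorem 1 (layer separation).** *Let $\bar u\in L^\infty(0,T;W^{1,\infty}(\Omega))$ be an Euler solution, and assume (2). Let*
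$$\lambda(t)=\operatorname*{ess\,sup}_{x}\max_{|\xi|=1}\big(-\xi\cdot D\bar u(t,x)\xi\big)$$
*be its largest compression rate. Then for every $\theta\in[0,1)$,*
$$\limsup_{\nu\to0}\Big(\|u^\nu(T)-\bar u(T)\|^2+2\theta D_\nu(T)\Big)\le\frac{2}{9(1-\theta)^2}\int_{\Sigma_T}e^{2\int_t^T\lambda}\,\beta\,|\bar u|^3\,d\sigma .$$
*In particular, if almost every boundary point is regular and $J=\int_{\Sigma_T}e^{2\int_t^T\lambda}|\bar u|^3d\sigma$, then*
$$\limsup_{\nu\to0}\|u^\nu(T)-\bar u(T)\|^2\le\frac{J}{45},\qquad \limsup_{\nu\to0}D_\nu(T)\le\frac{3J}{40}.$$
*For $d=2$ these constants improve to $1/75$ and $9/200$.*

Since $0\le\lambda\le\|D\bar u\|_{L^\infty}$, this contains (3) with $C=1/45$. It removes the triangulation hypothesis, the smoothness of the boundary and the restriction on the dimension. It also replaces the maximum slip velocity by its $L^3$ norm.

The underlying estimate involves no Euler solution. Let $\mathcal X$ be the space of solenoidal fields $\varphi\in L^\infty_tW^{1,\infty}_x\cap W^{1,1}_tL^2_x$ with $\varphi\cdot n=0$. Such fields are continuous on $Q$. Writing $u=u^\nu$, define the work of wall friction by
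$$W^\nu_t(\varphi)=(u,\varphi)(0)-(u,\varphi)(t)+\int_0^t\!\!\int_\Omega\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi-\nu\nabla u:\nabla\varphi+f^\nu\cdot\varphi\big). \tag{4}$$
For smooth solutions this equals $-\int_{\Sigma_t}\nu\,\partial_nu\cdot\varphi\,d\sigma$.

**Theorem 2 (wall law).** *Pass to a subsequence with $\nu|\nabla u^\nu|^2dx\,dt\rightharpoonup\mu$ as measures on $Q$. Write $\mu=\varepsilon\sigma+\mu_s$ with $\mu_s\perp\sigma$. For all $\varphi\in\mathcal X$ and $t\le T$,*
$$\limsup_{\nu\to0}|W^\nu_t(\varphi)|\le\int_{\Sigma_t}\big(\tfrac34\beta\varepsilon^2\big)^{1/3}|\varphi|\,d\sigma. \tag{5}$$
*Along a further subsequence there is a tangent field $\tau\in L^{3/2}(\Sigma_T)$ such that $W^\nu_T(\varphi)\to\int\tau\cdot\varphi\,d\sigma$ for all $\varphi\in\mathcal X$, and*
$$|\tau|^3\le\tfrac34\beta\,\varepsilon^2\qquad\sigma\text{-almost everywhere.}$$

Thus the strong $L^{3/2}$ bound holds in the limit, in pointwise form. Singular dissipation produces no friction, which leads to the following criterion.

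**Corollary 1.** *Under the hypotheses of Theorem 1, suppose that for some $c>0$ the measures $\nu|\nabla u^\nu|^2\mathbf 1_{\{\operatorname{dist}(x,\partial\Omega)<c\nu\}}dx\,dt$ converge weakly to a measure singular with respect to $|\bar u|\sigma$. Then $u^\nu(t)\to\bar u(t)$ in $L^2$ for every $t$, and $D_\nu(T)\to0$.*

Kato's criterion assumes that this limit measure is zero.

The explicit constant also has a qualitative consequence. In the channel, adapting Székelyhidi [14], Vasseur and Yang [15, Proposition 1.1] constructed for each $c_0\in(0,2)$ a weak Euler solution $v$ with
$$v(0)=Ae_1,\qquad \|v(t)-Ae_1\|^2=c_0A^3t\quad\text{for }t<1/(2A).$$
They asked whether such solutions arise as limits of Leray–Hopf solutions with $u^\nu(0)\to Ae_1$.

**Corollary 2.** *If $c_0>2/45$, or if $d=2$ and $c_0>2/75$, then $v$ is not a weak $L^2_{t,x}$ limit of any sequence with $u^\nu(0)\to Ae_1$ in $L^2$ and $f^\nu\to0$ in $L^1_tL^2_x$.*

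Selection results based on symmetry, such as [2], use symmetric initial data. Corollary 2 allows arbitrary vanishing perturbations.

Our last result gives matching upper and lower bounds. Identify $\mathbb R^2$ with $\mathbb C$ and let
$$\Omega_*=\{\cosh(\psi+i\vartheta):0<\psi<1,\ \vartheta\in\mathbb R/2\pi\mathbb Z\},\qquad \bar u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi).$$
The domain is an ellipse minus the plate $K=[-1,1]\times\{0\}$. The field $\bar u$ is a steady, irrotational, finite-energy Euler flow tangent to the boundary. It is singular only at the two tips.

**Theorem 3 (separation at an edge).** *There are constants $c,C>0$ with the following property. For $0<T\le1/8$ and every sequence in $\Omega_*$ satisfying (2) with $\bar f=0$,*
$$cT^{2/3}\le\liminf_{\nu\to0}\frac1T\int_0^T\|u^\nu-\bar u\|^2dt\le\limsup_{\nu\to0}\Big(\sup_{t\le T}\|u^\nu-\bar u\|^2+D_\nu(T)\Big)\le CT^{2/3}.$$

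So the inviscid limit to $\bar u$ fails, and no bound linear in $T$ holds for general finite-energy Euler flows in domains with edges. We know of no earlier proof of this nonconvergence. The length scale $T^{2/3}$ is familiar from similarity models of the starting vortex [12].

We do not settle the inviscid limit problem for smooth $\bar u$, and we do not claim that $\beta_d$ is optimal. Our statements are asymptotic, whereas [16] also gives estimates at fixed $\nu$.

**Method.** We combine Kato's corrector with a localized form of the background method of Doering and Constantin [4], including a balance parameter as in [11]. Estimating Fourier modes at a fixed height goes back to Howard [8]. Here the thickness of the layer is an arbitrary function on the wall, which we optimize against $\mu$ after passing to the limit. No Stokes regularity theory is used.

## 2. An inequality in the half-space

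**Lemma 1.** *Let $w\in H^1_0(\mathbb R^d_+;\mathbb R^d)$ have bounded support, and let $e\perp e_d$ be a unit vector. For every $z>0$,*
$$\Big|\int_{\mathbb R^{d-1}}\big((w\cdot e)\,w_d\big)(x',z)\,dx'\Big|\le z\big(\beta_d\|\nabla w\|^2+C_d\|\nabla w\|\,\|\operatorname{div}w\|\big).$$

*Proof.* **Two elementary inequalities.** Let $P_j(s)=\frac1{j!}\int_0^st^je^{-t}dt$. We claim that for $s>0$,
$$P_0(s)P_2(s)\le0.072\,s^2,\qquad 2\cosh s-2-s^2\le\tfrac1{18}s^2e^s. \tag{6}$$

Put $q=P_0P_2/s^2$. The ratio $P_j/(sP_j')=\int_0^1x^je^{s(1-x)}dx$ increases with $s$, so $\log q$ is a concave function of $\log s$. Its slope at $s=2$ is
$$\frac2{e^2-1}+\frac4{e^2-5}-2\in(-0.013,0),$$
and $q(2)=(e^2-1)(e^2-5)/(4e^4)<0.07$. Hence $q\le0.07\cdot4^{0.013}<0.072$ for $s\ge\frac12$. For $s\le\frac12$ we have $q\le s^2/6<0.072$.

For the second inequality, expand $e^s-18s^{-2}(2\cosh s-2-s^2)$ in powers of $s$. All coefficients of degree at least six are positive. The remaining terms are
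$$p(s)=\Big(1+s-s^2+\frac{s^3}6\Big)+\frac{s^5-s^4}{120}.$$
On $[0,2]$ the bracket is concave, hence at least $1/3$, and the last term is at least $-1/120$. For $x\ge0$,
$$120\,p(2+x)=56-72x+56x^2+52x^3+9x^4+x^5>0.$$
This proves (6).

**Solenoidal fields.** Suppose $\operatorname{div}w=0$, and take the Fourier transform in $x'$. It suffices to prove the estimate for each frequency $\xi\neq0$. By the rescaling $y=|\xi|z$ we may assume $|\xi|=1$. Incompressibility gives
$$\hat w=(iF'\xi+Z,\ F),\qquad Z\cdot\xi=0,\quad F\in H^2_0(0,\infty),\quad Z\in H^1_0(0,\infty).$$
The Dirichlet energy of this mode is $X^2+Y^2$, where
$$X^2=\int_0^\infty|F''|^2+2|F'|^2+|F|^2,\qquad Y^2=\int_0^\infty|Z'|^2+|Z|^2 .$$
With $c=|\xi\cdot e|$,
$$\big|\operatorname{Re}\big((\hat w\cdot e)\overline F\big)\big|\le c\,\big|\operatorname{Im}(F'\overline F)\big|+\sqrt{1-c^2}\,|Z||F|. \tag{7}$$

The reproducing kernel of $H^2_0$ with the norm $X$ is the clamped Green function of $(1-\partial^2)^2$:
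$$G(x,y)=\tfrac14\Big[(1+|x-y|)e^{-|x-y|}-(1+x+y+2xy)e^{-x-y}\Big].$$
Put $s=2y$. The Gram matrix of the functionals $F\mapsto F(y)$ and $F\mapsto F'(y)$ is therefore
$$\mathsf G=\frac14\begin{pmatrix}1-(1+s+\frac{s^2}2)e^{-s}&\frac{s^2}2e^{-s}\\[2pt] \frac{s^2}2e^{-s}&1-(1-s+\frac{s^2}2)e^{-s}\end{pmatrix}.$$
By (6),
$$\det\mathsf G=\frac{e^{-s}}{16}(2\cosh s-2-s^2)\le\frac{y^2}{72}.$$
Write $F=F_1+iF_2$ with $F_1,F_2$ real, of norms $X_1,X_2$. Cauchy–Schwarz for two-forms gives
$$|\operatorname{Im}(F'\overline F)(y)|=|F_1F_2'-F_1'F_2|(y)\le\sqrt{\det\mathsf G}\,X_1X_2\le0.06\,yX^2 .$$
When $d=2$ we have $Z=0$, so this is the desired estimate.

For $d\ge3$, the Dirichlet Green function of $1-\partial^2$ gives $|Z(y)|^2\le\frac12P_0(s)Y^2$. Also $|F(y)|^2\le\mathsf G_{11}X^2=\frac14P_2(s)X^2$. By (6), $|Z||F|\le2\sqrt{0.009}\,yXY$. By Young's inequality, the right side of (7) is at most
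$$y\Big[\big(0.06c+0.09(1-c^2)\big)X^2+0.1\,Y^2\Big].$$
The coefficient of $X^2$ equals $0.1-(0.3c-0.1)^2\le0.1$. Plancherel's theorem completes the solenoidal case.

**General fields.** On a half-ball containing the support of $w$, solve $\operatorname{div}v=\operatorname{div}w$ with $v\in H^1_0$ and $\|\nabla v\|\le C_d\|\operatorname{div}w\|$. The constant is scale invariant. Apply the solenoidal estimate to $w-v$. Bound the terms containing $v$ by
$$\int|\phi(x',z)|^2dx'\le z\|\partial_z\phi\|^2\qquad(\phi\in H^1_0(\mathbb R^d_+)), \tag{8}$$
and use $\|\operatorname{div}w\|\le\sqrt d\,\|\nabla w\|$. ∎

## 3. Reduction to a layer of width $\nu$

Let $\rho=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Gamma_\delta=\{x\in\Omega:\rho<\delta\}$. Lipschitz graph coordinates give, for small $\delta$,
$$|\Gamma_\delta\cap B_r(x)|\le C\min(r,\delta)\,r^{d-1},\qquad \int_{\Gamma_\delta}|v|^2\le C\delta^2\|\nabla v\|^2\quad(v\in H^1_0). \tag{9}$$

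We use Bogovskii's linear operator $\mathcal B$ on mean-zero functions; see [5, §III.3] and [6]. It satisfies $\operatorname{div}\mathcal Bq=q$ and has the following properties.

- **(B1)** $\mathcal B:L^p\to W^{1,p}_0$ is bounded for $1<p<\infty$.
- **(B2)** $|\mathcal Bq(x)|\le C\int_\Omega|x-y|^{1-d}|q(y)|\,dy$.
- **(B3)** $\|\mathcal B\operatorname{div}v\|\le C\|v\|$ for Lipschitz $v$ with $v\cdot n=0$.

Property (B3) is the negative-order estimate in [6]. Property (B2) follows from the construction: $\mathcal B$ is a finite sum of integral operators on star-shaped subdomains, with kernels $O(|x-y|^{1-d})$, composed with cutoffs and finite-rank corrections with bounded kernels. The same construction applies in the channel.

Smooth compactly supported solenoidal fields are dense among the solenoidal fields in $W^{1,p}_0$ [5, §III.4]. By this fact and mollification in time, the weak formulation gives
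$$W^\nu_t(\Phi)=0\quad\text{for solenoidal }\Phi\in L^\infty_tW^{1,p}_0\cap W^{1,1}_tL^2_x,\quad d<p<\infty. \tag{10}$$

**Lemma 2.** *If $\varphi\in\mathcal X$, then $|\varphi\cdot\nabla\rho|\le C\rho$ almost everywhere.*

*Proof.* Fix $t$, and extend $\varphi(t)$ to a bounded Lipschitz field on the ambient space, with flow $X_s$. Since $\operatorname{div}(\mathbf 1_\Omega\varphi)=0$, uniqueness for the continuity equation shows that $X_s$ preserves the measure $\mathbf 1_\Omega dx$. It therefore preserves $\overline\Omega$ and $\partial\Omega$.

Let $\rho$ be differentiable at $x$, with nearest boundary point $y$, so that $\nabla\rho(x)=(x-y)/\rho(x)$. The function $|x-X_s(y)|$ is minimal at $s=0$, so $\varphi(y)\cdot\nabla\rho(x)=0$. Finally, $|\varphi(x)-\varphi(y)|\le C\rho(x)$. ∎

Fix $\varphi\in\mathcal X$ and a smooth function $h>0$ on $Q$. Constants may now depend on both. Put
$$\chi=\Big(1-\frac\rho{\nu h}\Big)_+^2,\qquad g(s)=2(1-s)_+ .$$
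Then $\chi=1$ on the wall, $\chi=0$ in $\Omega\setminus\Gamma_{C\nu}$, and
$$\nabla\chi=-\frac1{\nu h}\,g\Big(\frac\rho{\nu h}\Big)\Big(\nabla\rho-\frac{\rho\nabla h}h\Big). \tag{11}$$
Using Lemma 2, we obtain
$$\nu|\nabla\chi|+|\partial_t\chi|+|\varphi\cdot\nabla\chi|\le C. \tag{12}$$
With $u=u^\nu$, define
$$m^\nu=(u\cdot\varphi)(u\cdot\nabla\chi)-\nu\,\varphi\cdot(\nabla\chi\cdot\nabla)u .$$

**Lemma 3.** *The functions $m^\nu$ are bounded in $L^1(Q)$, and $W^\nu_t(\varphi)=\int_0^t\int_\Omega m^\nu+o(1)$.*

*Proof.* The $L^1$ bound follows from (1), (9) and (12).

Set $\Psi=\mathcal B\operatorname{div}(\chi\varphi)=\mathcal B(\varphi\cdot\nabla\chi)$. The argument of $\mathcal B$ has mean zero, is bounded, and vanishes outside $\Gamma_{C\nu}$. By (B1), and by (B2) with (9) summed over dyadic radii,
$$\|\nabla\Psi\|\le C\nu^{1/2},\qquad \|\Psi\|_{L^\infty}\le C\nu\log(1/\nu).$$
Dominated convergence gives $\chi\varphi\to0$ in $W^{1,1}_tL^2_x$. By (B3), applied also to time increments, the same holds for $\Psi$.

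The field $(1-\chi)\varphi+\Psi$ is admissible in (10). Hence $W^\nu_t(\varphi)=W^\nu_t(\chi\varphi-\Psi)$. Insert $\chi\varphi-\Psi$ in (4). The endpoint, time-derivative and force terms tend to zero. The terms containing $\nabla\chi$ give $\iint m^\nu$. The remaining terms satisfy
$$\iint\chi|u|^2|\nabla\varphi|+\nu\iint|\nabla u|\big(\chi|\nabla\varphi|+|\nabla\Psi|\big)\le C\nu$$
and
$$\Big|\iint u\otimes u:\nabla\Psi\Big|=\Big|\iint(u\cdot\nabla u)\cdot\Psi\Big|\le C\nu^{1/2}\log(1/\nu).\qquad∎$$

## 4. Proof of the wall law

Define $(b,M)=(\beta_d,1)$ at regular points and $b=M=18(1+L^2)$ at the other boundary points. Thus $\beta=bM$.

**Lemma 4.** *Let $(t_0,x_0)\in\Sigma_T$, $h_0=h(t_0,x_0)$ and $a>|\varphi(t_0,x_0)|$. Evaluate $b$ and $M$ at $x_0$, and put $k=abh_0/3$. There is a neighborhood $U$ of $(t_0,x_0)$ in $Q$ with the following properties.*

*(i) For every $t$, all small $\nu$, and every $v\in H^1_0(\Omega)$ supported in the slice of $U$ at time $t$,*
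$$\Big|\int_\Omega(v\cdot\varphi)(v\cdot\nabla\chi)\Big|\le k\nu\|\nabla v\|^2+C\nu\|\nabla v\|\,\|\operatorname{div}v\|.$$

*(ii) For every smooth $\zeta$ supported in $U$,*
$$\limsup_{\nu\to0}\int_Q\nu\zeta^2|\varphi|^2|\nabla\chi|^2\le\frac{4Ma^2}{3h_0}\int\zeta^2d\sigma .$$

*Proof.* Near $x_0$, write $\Omega=\{x_d>\gamma(x')\}$ and put $z=x_d-\gamma(x')$. The change of variables $x\mapsto(x',z)$ preserves volume. Moreover $dx'\le dS$ and $\rho\le z\le\sqrt{1+L^2}\,\rho$. In a small $U$ we have $|\varphi|\le a$ and
$$|\nabla\chi|\le\frac3{\nu h_0}\mathbf 1_{\{z\le2\sqrt{1+L^2}\,\nu h_0\}}.$$
Together with (8), this proves both claims with $b=M=18(1+L^2)$.

Now let $x_0$ be regular, and choose coordinates with $\nabla\gamma(x_0')=0$. Then $\varphi(t_0,x_0)=a_0e$, where $0\le a_0<a$ and $e\perp e_d$ is a unit vector. Let $\omega$ denote quantities that tend to zero as $U$ shrinks, uniformly in $\nu$.

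Where it exists, $\nabla\rho$ is the inner normal at the nearest boundary point. So in $U$,
$$|\nabla\gamma|+|\nabla\rho-e_d|+|\rho/z-1|+|h-h_0|+|\varphi-a_0e|\le\omega .$$
Since $g$ is Lipschitz, (11) gives
$$\Big|\nabla\chi+\frac1{\nu h_0}\,g\Big(\frac z{\nu h_0}\Big)e_d\Big|\le\frac\omega\nu\mathbf 1_{\{z\le2\nu h_0\}}. \tag{13}$$
As $\int_0^\infty g^2=4/3$ and $a>a_0$, this proves (ii) for small $U$.

For (i), let $\tilde v(x',z)=v(x)$. Then
$$\|\nabla\tilde v\|\le(1+\omega)\|\nabla v\|,\qquad \|\operatorname{div}\tilde v\|\le\|\operatorname{div}v\|+\omega\|\nabla v\|.$$
By (13) and (8), the left side of (i) is at most
$$a_0\int_0^\infty\frac1{\nu h_0}\,g\Big(\frac z{\nu h_0}\Big)\Big|\int(\tilde v\cdot e)\,\tilde v_d\,dx'\Big|\,dz+\omega\nu\|\nabla v\|^2 .$$
Lemma 1 and $\int_0^\infty sg(s)\,ds=1/3$ bound this by
$$\big(\tfrac13a_0\beta_dh_0+\omega\big)\nu\|\nabla v\|^2+C\nu\|\nabla v\|\,\|\operatorname{div}v\|.$$
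Since $a>a_0$, (i) follows for small $U$. ∎

*Proof of Theorem 2.* Fix $t$, $\varphi$ and $h$. Double integrals below are over $[0,t]\times\Omega$. Take a subsequence that realizes the limsup in (5) and along which $m^\nu\mathbf 1_{[0,t]}$ converges weakly to a signed measure $m$. This measure is supported in $\Sigma_t$. By Lemma 3, the limsup equals $|m(\Sigma_t)|$.

**Step 1: a local bound on $m$.** Take $U$, $k$ and $\zeta$ as in Lemma 4. For a constant $s$, let
$$w=u-s(1-\chi)\varphi\in L^2_tH^1_0 .$$
By (1) and (12), the functions $w$, $\operatorname{div}(\zeta w)$ and $\sqrt\nu\,\nabla w$ are bounded in $L^2(Q)$. Apply Lemma 4(i) to $\zeta w$ and integrate in time. Since $\nabla w=\nabla u+s\,\varphi\otimes\nabla\chi+O(1)$, we obtain
$$\Big|\iint\zeta^2(w\cdot\varphi)(w\cdot\nabla\chi)\Big|\le k\nu\iint\zeta^2\Big(|\nabla u|^2+2s\,\varphi\cdot(\nabla\chi\cdot\nabla)u+s^2|\varphi|^2|\nabla\chi|^2\Big)+o(1). \tag{14}$$

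We may replace $w$ by $u$ on the left. Indeed,
$$(u\cdot\varphi)(u\cdot\nabla\chi)-(w\cdot\varphi)(w\cdot\nabla\chi)=s|\varphi|^2\,u\cdot\nabla\big(\chi-\tfrac12\chi^2\big)+s(1-\chi)(w\cdot\varphi)(\varphi\cdot\nabla\chi).$$
The last term is $O(\nu^{1/2})$ in $L^1$, by (9) and (12). For the other term, incompressibility gives
$$\iint\zeta^2|\varphi|^2\,u\cdot\nabla\big(\chi-\tfrac12\chi^2\big)=-\iint\big(\chi-\tfrac12\chi^2\big)\,u\cdot\nabla(\zeta^2|\varphi|^2)=O(\nu^{1/2}).$$

Now take $s=\pm1/(2k)$ in (14) and move the middle term to the left. By Lemma 4(ii),
$$\pm\int\zeta^2dm\le k\int\zeta^2d\mu+\frac1{4k}\cdot\frac{4Ma^2}{3h_0}\int\zeta^2d\sigma .$$
As $\zeta$ is arbitrary,
$$|m|\le a\Big(\frac{bh_0}3\,\mu+\frac M{bh_0^2}\,\sigma\Big)\quad\text{on }U.$$

Cover the regular and the irregular parts of $\Sigma_t$ separately by countably many such neighborhoods, centered in the respective part. The neighborhoods can be arbitrarily small, and $a$ can be arbitrarily close to $|\varphi(t_0,x_0)|$. By continuity of $\varphi$ and $h$,
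$$\limsup_{\nu\to0}|W^\nu_t(\varphi)|\le\int_{\Sigma_t}|\varphi|\Big(\frac{bh\varepsilon}3+\frac M{bh^2}\Big)d\sigma+\int_{\Sigma_t}|\varphi|\frac{bh}3\,d\mu_s. \tag{15}$$

**Step 2: optimization in $h$.** The left side of (15) does not depend on $h$. By bounded approximation $(\sigma+\mu)$-almost everywhere, (15) holds for every Borel function $h$ with values in a compact subset of $(0,\infty)$.

Choose $h=1/N$ on a $\sigma$-null set carrying $\mu_s$. Elsewhere, let $h$ be the truncation to $[1/N,N]$ of
$$h_*=\Big(\frac{6M}{b^2\varepsilon}\Big)^{1/3}\in(0,\infty].$$
As $N\to\infty$, the last integral in (15) tends to zero. The bracket in the first integral is integrable for $N=1$ and decreases to its infimum over $h>0$, which is $(\frac34bM\varepsilon^2)^{1/3}$. This proves (5).

**Step 3: the friction field.** The boundary traces of elements of $\mathcal X$ form a separable subspace of $C(\Sigma_T)$. By a diagonal argument, and (5) applied to differences, $W^\nu_T(\varphi)$ converges for every $\varphi\in\mathcal X$ along one subsequence.

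The limit is a linear functional of norm at most one on a subspace of $L^1\big((\frac34\beta\varepsilon^2)^{1/3}\sigma;\mathbb R^d\big)$. The Hahn–Banach theorem represents it as $\int\tau\cdot\varphi\,d\sigma$ with $|\tau|\le(\frac34\beta\varepsilon^2)^{1/3}$. We may discard the normal component of $\tau$. Since $\varepsilon\in L^1(\sigma)$, we have $\tau\in L^{3/2}$. ∎

## 5. Layer separation and its consequences

*Proof of Theorem 1.* We have $\partial_t\bar u=\mathbb P(\bar f-\bar u\cdot\nabla\bar u)\in L^1_tL^2_x$, where $\mathbb P$ is the Leray projection. Thus $\bar u\in\mathcal X$. Put $w=u^\nu-\bar u$. The energy inequality for $u^\nu$, the energy equality for $\bar u$, and definition (4) give
$$\tfrac12\|w(t)\|^2+D_\nu(t)\le\tfrac12\|w(0)\|^2+W^\nu_t(\bar u)+\int_0^t\!\!\int_\Omega\Big(-w\otimes w:D\bar u+\nu\nabla u^\nu:\nabla\bar u+(f^\nu-\bar f)\cdot w\Big).$$
By (1) and (2),
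$$\|w(t)\|^2+2D_\nu(t)\le2\int_0^t\lambda\|w\|^2+2W^\nu_t(\bar u)+o(1). \tag{16}$$

Pass to a subsequence that realizes the limsup in the theorem and along which $\mu$ exists. Then
$$\liminf D_\nu(t)\ge\mu\big([0,t)\times\overline\Omega\big)\ge\int_{\Sigma_t}\varepsilon\,d\sigma .$$
Let $y(t)=\limsup\big(\|w(t)\|^2+2\theta D_\nu(t)\big)$, a bounded measurable function. By (16), Theorem 2 and the reverse Fatou lemma,
$$y(t)\le2\int_0^t\lambda y+2\int_{\Sigma_t}\Big[\big(\tfrac34\beta\big)^{1/3}|\bar u|\,\varepsilon^{2/3}-(1-\theta)\varepsilon\Big]d\sigma .$$
For $p\ge0$ and $q>0$ we have $\sup_{\varepsilon\ge0}(p\varepsilon^{2/3}-q\varepsilon)=4p^3/(27q^2)$. So the bracket is at most $\beta|\bar u|^3/(9(1-\theta)^2)$. Grönwall's lemma proves the main inequality. The special cases are $\theta=0$ and $\theta=1/3$. ∎

*Proof of Corollary 1.* Use Lemma 3 with $\varphi=\bar u$ and a constant $h\le c$. By (9), the first term of $m^\nu$ has $L^1$ norm at most $Ch$, with $C$ independent of $h$. The second term is bounded by $a_\nu b_\nu$, where
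$$a_\nu=\sqrt\nu\,|\nabla u^\nu|\mathbf 1_{\Gamma_{c\nu}},\qquad b_\nu=\sqrt\nu\,|\bar u||\nabla\chi| .$$
In graph coordinates, every weak limit of $b_\nu^2$ is at most $C_h|\bar u|^2\sigma$. It is therefore singular with respect to the limit of $a_\nu^2$.

Along a subsequence on which both converge, choose a continuous $0\le\zeta\le1$ for which $\lim\int\zeta a_\nu^2$ and $\lim\int(1-\zeta)b_\nu^2$ are arbitrarily small. Applying Cauchy–Schwarz to $\zeta a_\nu b_\nu$ and $(1-\zeta)a_\nu b_\nu$ gives $\int a_\nu b_\nu\to0$.

Hence $\limsup|W^\nu_t(\bar u)|\le Ch$. Let $h\to0$, and apply Grönwall's lemma to the limsup of (16). ∎

*Proof of Corollary 2.* Here $\lambda=0$ and $|\partial\Omega|=2$. By Theorem 1 and weak lower semicontinuity on time intervals, every weak limit $u^\infty$ satisfies
$$\|u^\infty(t)-Ae_1\|^2\le\tfrac49\beta_dA^3t\quad\text{for almost every }t.$$
The constant is $2/45$ for $d\ge3$ and $2/75$ for $d=2$. ∎

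**Remark.** The order $A^3t$ alone cannot give such a selection result, because it holds without viscosity. Let $v$ be any weakly continuous weak Euler solution in the channel with $v(0)=Ae_1$ and $\|v(t)\|\le\|v(0)\|$. Put $w=v-Ae_1$ and $S=\|w\|^2$, so that $S\le-2A\int w_1$. Testing the equation with $\min(1,\rho/\delta)e_1$ gives
$$S(t)\le\frac A\delta\int_0^tS+2A\sqrt{2\delta S(t)/3}.$$
Hence $S(t)\le\frac83A^2\delta e^{2At/\delta}$, and the choice $\delta=2At$ yields $S(t)\le15A^3t$. For this flow, it is the size of the constant in Theorem 1 that reflects viscosity.

## 6. Proof of Theorem 3

In this section $C$ denotes absolute constants, and $o(1)$ refers to $\nu\to0$ with all other parameters fixed. Let $z=x_1+ix_2$, and let $\ell(x)$ be the distance to the tips $\pm e_1$. Conformality gives
$$|\nabla\psi|^2=\frac1{|z^2-1|}=\frac1{\sinh^2\psi+\sin^2\vartheta},\qquad |\nabla\psi|^2dx=d\psi\,d\vartheta,$$
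and $|\nabla^j\psi|\le C\ell^{1/2-j}$ for $j=0,1,2$.

Fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $r\le1/4$ put $\zeta_\pm=\zeta(|x\mp e_1|/r)$. These functions vanish near the outer ellipse. We write $u=u^\nu$.

### The upper bound

Take $r=T^{2/3}$ and $\eta=1-\zeta_+-\zeta_-$. Define $\Theta$ on $[0,1]$ by
$$\Theta(0)=0,\qquad \Theta'(p)=\min\{1,\ p/\nu,\ (1-p)/\nu\},$$
and set
$$\Phi=\nabla^\perp\big(\eta\,\Theta(\psi)\big),\qquad v=\nabla^\perp(\eta\psi).$$
The stream function of $\Phi$ is in $W^{2,\infty}$, is constant on each boundary component, and has zero gradient there. Cutting it off to those constants near the boundary shows that $\Phi\in V$. Hence $W^\nu_t(\Phi)=0$. Also $\Phi\to v$ in $L^2$, and $\|v-\bar u\|^2\le Cr$.

We have
$$\nabla\Phi=\eta\,\Theta''(\psi)\,\bar u\otimes\nabla\psi+R,\qquad |R|\le Cr^{-3/2},$$
where $|\Theta''(\psi)|=\nu^{-1}\mathbf 1_\Lambda$ and $\Lambda=\{\psi<\nu\}\cup\{\psi>1-\nu\}$. We need three estimates.

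First, in the coordinates $(\psi,\vartheta)$,
$$\nu\|\nabla\Phi\|^2\le C\int_0^{2\pi}\min\{r^{-1},\sin^{-2}\vartheta\}\,d\vartheta+o(1)\le Cr^{-1/2}+o(1). \tag{17}$$

Second, let $w\in V$. The one-dimensional Poincaré inequality in $\psi$ and conformal invariance of the Dirichlet integral give $\int_\Lambda|w|^2|\nabla\psi|^2dx\le\frac12\nu^2\|\nabla w\|^2$. Since $|w\cdot\bar u||w\cdot\nabla\psi|\le\frac12|w|^2|\nabla\psi|^2$,
$$\Big|\int w\otimes w:\nabla\Phi\Big|\le\frac\nu4\|\nabla w\|^2+Cr^{-3/2}\|w\|^2. \tag{18}$$

Third, $\Phi\cdot\nabla\psi=\Theta(\psi)\nabla^\perp\eta\cdot\nabla\psi$ is $O(\nu)$ on $\Lambda$ for fixed $r$. So $\Phi\cdot\nabla\Phi$ is bounded uniformly in $\nu$. It converges pointwise, and hence in $L^2$, to
$$v\cdot\nabla v=\nabla\tfrac12|v|^2+\Delta(\eta\psi)\,v^\perp .$$
The last term is $O(r^{-2})$ and is supported in $\{r\le\ell\le2r\}$. Therefore, for $w\in V$,
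$$|(w,\Phi\cdot\nabla\Phi)|\le\big(Cr^{-1}+o(1)\big)\|w\|. \tag{19}$$

Now let $w=u-\Phi$. The energy inequality and $W^\nu_t(\Phi)=0$ give
$$\tfrac12\|w(t)\|^2+D_\nu(t)\le\tfrac12\|w(0)\|^2+\int_0^t\Big[\nu(\nabla u,\nabla\Phi)-\int w\otimes w:\nabla\Phi-(w,\Phi\cdot\nabla\Phi)+(f^\nu,w)\Big].$$
Insert (17)–(19), and use
$$\nu(\nabla u,\nabla\Phi)+\tfrac\nu4\|\nabla w\|^2\le\tfrac{3\nu}4\|\nabla u\|^2+\tfrac{3\nu}2\|\nabla\Phi\|^2,\qquad r^{-1}\|w\|\le r^{-3/2}\|w\|^2+r^{-1/2}.$$
We obtain, uniformly for $t\le T$,
$$\|w(t)\|^2+D_\nu(t)\le Cr+CTr^{-1/2}+Cr^{-3/2}\int_0^t\|w\|^2+o(1).$$
Since $T=r^{3/2}$, Grönwall's lemma yields
$$\sup_{t\le T}\|u(t)-\bar u\|^2+D_\nu(T)\le CT^{2/3}+o(1). \tag{20}$$

### The lower bound

The potential flow exerts a tangential point force on each tip, the classical edge suction. We show that friction cannot supply such a force.

Let $\kappa\in(0,1)$, to be chosen, and now take
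$$r=\kappa^3T^{2/3},\qquad h=\kappa T^{1/3},\qquad \varphi=\nabla^\perp(x_2\zeta_+).$$
The field $\varphi$ is tangent to $K$, is supported in $\overline{B_{2r}(e_1)}$, and equals $-e_1$ near the tip. It satisfies $|\varphi|\le C$ and $|\nabla\varphi|\le C/r$.

**Step 1: the suction force.** The tensor $\mathsf T=\bar u\otimes\bar u-\frac12|\bar u|^2I$ is divergence free in $\Omega_*$, and $\mathsf Tn\cdot\varphi=0$ on both faces of $K$. Moreover,
$$2(\mathsf T_{11}-i\mathsf T_{12})=(\bar u_1-i\bar u_2)^2=-\frac1{z^2-1}.$$
Integrate by parts outside the circle $z=1+ae^{i\alpha}$ and let $a\to0$. Since $\operatorname{div}\varphi=0$,
$$\int_{\Omega_*}\bar u\otimes\bar u:\nabla\varphi=\lim_{a\to0}\int_0^{2\pi}\frac12\operatorname{Re}\Big(\frac{-ae^{i\alpha}}{z^2-1}\Big)d\alpha=-\frac\pi2. \tag{21}$$

**Step 2: friction near the tip is small.** Put $\delta=h\nu$, with $\nu$ so small that $\delta\ll r$, and let
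$$\varphi_\delta=\nabla^\perp\Big(x_2\,\zeta_+\,\zeta\big(\operatorname{dist}(x,K)/\delta\big)\Big).$$
The field $\varphi-\varphi_\delta$ is Lipschitz, solenoidal and compactly supported in $\Omega_*$. Hence $W^\nu_T(\varphi)=W^\nu_T(\varphi_\delta)$.

The support of $\varphi_\delta$ has area at most $Cr\delta$, and $|x_2|\le2\delta$ on it. Since $|\nabla^2\operatorname{dist}(\cdot,K)|\le1/\operatorname{dist}(\cdot,K)$, we have $|\varphi_\delta|\le C$ and $|\nabla\varphi_\delta|\le C/\delta$. We also have
$$\int_{\{\operatorname{dist}(x,K)<2\delta\}}|u|^2\le C\delta^2\|\nabla u\|^2.$$
To see this, cover the set by discs of radius $3\delta$ centered on $K$, with bounded overlap. In each disc $u$ vanishes on a radius, so Poincaré's inequality applies.

Inserting $\varphi_\delta$ in (4) and using (20), we find
$$|W^\nu_T(\varphi)|\le ChD_\nu(T)+C\Big(\frac{Tr\,D_\nu(T)}h\Big)^{1/2}+o(1)\le C\kappa T+o(1). \tag{22}$$

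**Step 3: comparison.** Let $S(t)=\|u(t)-\bar u\|^2$, and insert $\varphi$ itself in (4). The viscous and force terms are $o(1)$. By (20) and $\|\varphi\|\le Cr$,
$$|(u(0)-u(T),\varphi)|\le CrT^{1/3}+o(1)\le C\kappa T+o(1).$$
Since $\int_{B_{2r}(e_1)}|\bar u|^2\le Cr$,
$$\Big|\int(u\otimes u-\bar u\otimes\bar u):\nabla\varphi\Big|\le\frac Cr\big(\sqrt{rS}+S\big)\le\frac\pi4+\frac CrS .$$
Combining these bounds with (21) and (22) gives
$$\frac\pi4T\le C\kappa T+\frac Cr\int_0^TS\,dt+o(1).$$
Fix $\kappa$ so that $C\kappa\le\pi/8$. Then
$$\liminf_{\nu\to0}\frac1T\int_0^TS\,dt\ge\frac{\pi r}{8C}=cT^{2/3}.$$
Together with (20), this proves Theorem 3. ∎
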